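\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{warn}[thm]{Warning}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\cH{\mathcal{H}}
\def\fM{\mathfrak{M}}
\def\GL{\operatorname{GL}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Log{\operatorname{Log}}
\def\Exp{\operatorname{Exp}}
\def\ch{\operatorname{ch}}
\def\crs{\operatorname{cr}}
\def\bl{\boldsymbol{\lambda}}

\title{E-Polynomials of Twisted Wild Character Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
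We compute the \textbf{E-polynomial} of every wild character variety for $\GL_n$ with generic semisimple formal monodromy, in any genus and with arbitrary ramification at the poles. The polynomials are palindromic, and the varieties are connected in positive genus. We also treat the moduli stacks with non-generic eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Wild character varieties}

A meromorphic connection on a compact Riemann surface is determined by its monodromy and Stokes data. Once the formal type at each pole is fixed, these data form a \textbf{wild character variety} \cite{Boa14,BY15}. Near a pole with local coordinate $1/x$, the formal solutions involve factors $e^{f(x)}$, whose \emph{exponents} $f$ are polynomials in a root of $x$. The variety is \textbf{twisted} if fractional powers occur, as they already do for the Airy equation.

The \textbf{E-polynomial} of a variety is the alternating sum of the Hodge polynomials of its compactly supported cohomology groups. For the varieties considered here it depends only on the product $q$ of the two Hodge variables. It was computed for generic tame character varieties in \cite{HR08,HLR11}. Hausel, Mereb and Wong \cite{HMW19} extended the computation to untwisted poles with regular semisimple leading term.

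For twisted poles, Chuang, Diaconescu, Donagi, Nawata and Pantev \cite{CDDNP20} used string theory to predict the cohomology of one family of these varieties from colored invariants of torus knots. To our knowledge, no general formula for the E-polynomial has been proved in the twisted case. We give one.

\begin{ex}\label{ex: intro}
Take the sphere with one pole, at which the exponents $\pm x^{p/2}$ each have multiplicity $\alpha$ and the formal monodromy is a generic scalar. The E-polynomials are as follows.
\[
\begin{array}{c|c|c}
 & \alpha=1\text{ (rank $2$)} & \alpha=2\text{ (rank $4$)}\\ \hline
p=3 & 1 & 0\\
p=5 & q^2+1 & q^2+1\\
p=7 & q^4+q^2+1 & q^{10}+2q^8+q^7+3q^6+q^5+3q^4+q^3+2q^2+1
\end{array}
\]
The first two entries in rank $2$ belong to the Airy equation and the first Painlev\'e equation.
\end{ex}

\subsection{The formula}

Fix a surface of genus $g$ with $k\geq1$ poles. The exponents at the $i$th pole trace out a positive braid $\beta_i$. We draw it with one component $c$ for each pair consisting of a Galois orbit of exponents and an eigenvalue of its formal monodromy. Let $\alpha_c$ be the multiplicity of that eigenvalue, and let $M_\alpha$ be the wild character variety. Section \ref{section: varieties} gives the details, including an explicit quadratic form $\delta$ for which $\delta(\alpha)+2$ is the expected dimension.

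Put $v=q^{1/2}$ and $\{m\}=v^m-v^{-m}$. For a partition $\lambda$, let $s_\lambda$ be its Schur function and $\kappa(\lambda)$ the sum of the contents of its boxes. Write $h(\square)$ for hook lengths, and set
\[
D_\lambda=v^{\kappa(\lambda)}\prod_{\square\in\lambda}\{h(\square)\},
\qquad
K(X)=\sum_\nu \frac{X^{|\nu|}}{D_\nu}\,s_\nu .
\]
A braid $\beta$ has a \emph{satellite operator} $S_\beta$, which takes a symmetric function for each component and returns a symmetric function (Section \ref{section: satellites}). Using the Hall inner product and one variable $X_c$ per component, define
\begin{equation}\label{eq: Z}
W_{i,\lambda}(v;X)=\Big\langle s_\lambda,\ S_{\beta_i}\Big(\bigotimes_{c}K(X_c)\Big)\Big\rangle,
\qquad
Z(v;X)=\sum_\lambda D_\lambda^{\,2g-2+k}\prod_{i=1}^kW_{i,\lambda}(v;X).
\end{equation}
The plethystic exponential $\Exp F=\exp\big(\sum_{d\geq1}F(v^d;X^d)/d\big)$ has inverse $\Log$, and we write
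\[
\Log Z=\sum_{d\geq1}\frac{\mu(d)}{d}\log Z(v^d;X^d)=\sum_{\gamma\neq0}L_\gamma X^\gamma .
\]

\begin{thm}\label{thm: main}
For arbitrary exponents and generic semisimple formal monodromy,
\[
E(M_\alpha)=(q-1)^2\,q^{\delta(\alpha)/2}\,L_\alpha .
\]
\end{thm}

The proof counts points over finite fields. The strands of each braid are labeled by cuspidal representations of finite general linear groups, and strands with different labels can be pulled apart. The count therefore factors into one copy of $Z$ for each cuspidal representation. Genericity then selects a single coefficient of $\Log Z$.

\subsection{Summary of results}

Along with Theorem \ref{thm: main}, we prove the following.
\begin{itemize}
\item The operators $S_{\beta_i}$ can be computed directly from the exponents, using only products, Adams operations and one diagonal operator (Proposition \ref{prop: recursion}).
\item The same coefficients $L_\gamma$ give the E-polynomial of the moduli stack for every choice of eigenvalues, generic or not (Theorem \ref{thm: stack}).
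\item For generic eigenvalues, $E(M_\alpha)$ is palindromic. The variety $M_\alpha$ is non-empty exactly when $L_\alpha\neq0$ (Corollary \ref{coro: duality}).
\item For generic eigenvalues and $g\geq1$, the variety $M_\alpha$ is non-empty and connected (Theorem \ref{thm: connected}).
\end{itemize}

\begin{warn}
The conjecture in \cite{CDDNP20} concerns mixed Hodge polynomials and \emph{refined} knot invariants. We do not prove that refinement. Our formula is the corresponding statement for E-polynomials and unrefined invariants, in our own normalization, and it holds for all irregular classes.
\end{warn}

\subsection{Related work}

The combination of Frobenius's formula with Katz's theorem comes from \cite{HR08,HLR11}. Hecke algebras enter the untwisted wild count in \cite{HMW19}, and a conjectural extension to repeated exponents appears in \cite{DDP18}. For the tame case of Theorem \ref{thm: stack}, see Scognamiglio \cite{Sco23}.

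Our description of Stokes data by braids follows \cite{STZ17,STWZ19}. On the sphere with one pole and all multiplicities equal to one, Shende, Treumann and Zaslow \cite{STZ17} related the count with \emph{unrestricted} formal monodromy to the HOMFLY polynomial. Mellit \cite{Mel19} used braids to decompose tame character varieties into cells.

The braiding of Section \ref{section: finite}, and its behavior on cuspidal representations, are due to Joyal and Street \cite{JS95}. For characters of $\F_q^\times$, Lemma \ref{lemma: unlink} amounts to the known splitting of the Yokonuma--Hecke algebra (see \cite{JP16}). Lemma \ref{lemma: rotation} is a form of the Rosso--Jones formula \cite{RJ93}.

\section{Wild character varieties from braids}\label{section: varieties}

We first write the moduli problem as a matrix equation which makes sense over any field.

\subsection{Colored braids}

Let $\beta$ be a positive braid word on $m$ strands. Its \textbf{components} are the cycles of its permutation, and $r_c$ denotes the length of the cycle $c$. A \textbf{coloring} $\gamma$ assigns an integer $\gamma_c\geq0$ to each component. Its \textbf{rank} is $n=\sum_c r_c\gamma_c$.

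The \textbf{cable} $\beta^\gamma$ is obtained by replacing each strand of $c$ with $\gamma_c$ parallel strands. Let $\crs(\gamma)$ be its number of crossings. Its permutation has $\gamma_c$ cycles of length $r_c$ for each $c$, so
\begin{equation}\label{eq: parity}
\crs(\gamma)\equiv\sum_c(r_c-1)\gamma_c \pmod 2 .
\end{equation}

At each position along $\beta$, the colors of the strands form a composition $a=(a_1,\dots,a_m)$ of $n$. Let $P_a\subset\GL_n$ be the block upper triangular subgroup, with unipotent radical $U_a$ and block diagonal part $G_a$. A crossing of strands $j$ and $j+1$ changes $a$ to a composition $a'$. For an $a_j\times a_{j+1}$ matrix $y$, let $B_j(y)$ be the identity outside these two blocks, and
\[
\begin{pmatrix} y& 1_{a_j}\\ 1_{a_{j+1}}&0\end{pmatrix}
\]
within them.

Flags $F$ and $F'$ of types $a$ and $a'$ \textbf{cross at $j$} if they agree away from step $j$ and
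\[
F_j/F_{j-1}\oplus F'_j/F_{j-1}=F_{j+1}/F_{j-1}.
\]
This decomposition identifies their graded pieces along the strands. The flags which cross $hP_a$ at $j$ are the flags $hB_j(y)P_{a'}$, each occurring once, and in these frames the identifications are identity matrices.

Write $B_\beta(y)$ for the product of the matrices of all crossings, so that $y$ now ranges over an affine space of dimension $\crs(\gamma)$.

\subsection{The moduli stack}

Take an oriented surface of genus $g$ with $k\geq1$ boundary circles, carrying positive braid words $\beta_1,\dots,\beta_k$. A coloring $\alpha$ of all their components is \textbf{balanced} if it has the same rank $n$ on each braid. In this case we put
\[
\delta(\alpha)=(2g-2+k)n^2+\sum_{i=1}^k\crs_i(\alpha)-\sum_c\alpha_c^2 .
\]
This number is even by \eqref{eq: parity}. Choose a non-zero scalar $\xi_c$ for each component, and set
\[
\zeta_c=(-1)^{r_c-1}\xi_c,\qquad \zeta^\gamma=\prod_c\zeta_c^{\gamma_c}.
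\]

Consider a rank $n$ local system with flags along each boundary circle, which are constant between the crossings of $\beta_i$ and cross as $\beta_i$ prescribes. The graded pieces form a rank $\alpha_c$ local system on each component $c$ of the closed braid. Let $\fM_\alpha$ be the stack of such objects for which this local system has monodromy $\xi_c\cdot 1$ for all $c$.

To present this stack, choose a frame $h_i$ adapted to the initial flag on the $i$th circle, and let $a$ be the type of that flag. The boundary monodromy is then $h_iB_{\beta_i}(y_i)p_ih_i^{-1}$ with $p_i\in P_a$.

Let $t_i\in G_a$ be $\xi_c$ on one chosen strand of each component $c$, and $1$ on the other strands. The condition on the graded pieces says that $h_i$ can be chosen with $p_i\in t_iU_i$, where $U_i=U_a$. Such a choice is unique up to $H_iU_i$, where $H_i=\prod_c\GL_{\alpha_c}$ is embedded diagonally along each component of $\beta_i$.

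Hence $\fM_\alpha=[Y_\alpha/\Gamma_\alpha]$, where $\Gamma_\alpha=\GL_n\times\prod_iH_iU_i$ and $Y_\alpha$ is the scheme of solutions to
\begin{equation}\label{eq: relation}
\prod_{j=1}^g[A_j,A'_j]\ \prod_{i=1}^k h_i\,B_{\beta_i}(y_i)\,t_iu_i\,h_i^{-1}=1,
\qquad A_j,A_j',h_i\in\GL_n,\quad u_i\in U_i .
\end{equation}
As usual, $E(\fM_\alpha)$ means the rational function $E(Y_\alpha)/E(\Gamma_\alpha)$. Taking determinants and using \eqref{eq: parity} shows that $Y_\alpha$ is empty unless $\zeta^\alpha=1$.

\begin{defn}
The eigenvalues $\xi$ are \textbf{generic} for $\alpha\neq0$ if the balanced colorings $\gamma\leq\alpha$ with $\zeta^\gamma=1$ are exactly $0$ and $\alpha$.
\end{defn}

\subsection{Stokes braids}

An \textbf{irregular class} is a finite multiset of polynomials in a root of $x$, without constant terms, which is stable under monodromy around $x=\infty$. Fix one at each pole. For each Galois orbit in it, fix a semisimple conjugacy class of formal monodromy.

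Replace each orbit by one copy for each distinct eigenvalue, and separate the copies by adding distinct real constants. This gives a finite set $\Theta_i$ of polynomials in a root of $x$. As $x$ runs around a large circle, the points $f(x)$ for $f\in\Theta_i$ trace out the \textbf{Stokes braid} $\beta_i$.

Non-constant differences $f-f'$ all rotate in the same direction. Projection to the real axis therefore gives a positive word, once simultaneous crossings are resolved. Each component $c$ carries an eigenvalue $\xi_c$ with multiplicity $\alpha_c$.

For these braids, $\fM_\alpha$ is the stack of Stokes filtered local systems with the chosen formal data \cite{Boa21,STWZ19}. The extra steps in the flags merely order the eigenspaces of the formal monodromy. Equivalently, $\fM_\alpha$ is the quotient stack of an affine variety of Stokes representations by a reductive group. The wild character variety $M_\alpha$ is the corresponding affine quotient \cite{BY15}.

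\begin{lemma}\label{lemma: gerbe}
For Stokes braids and generic eigenvalues, $E(M_\alpha)=(q-1)E(\fM_\alpha)$. Every irreducible component of $M_\alpha$ has dimension at least $\delta(\alpha)+2$.
\end{lemma}

\begin{proof}
Stokes filtered local systems form an abelian category. A subobject of a point of $\fM_\alpha$ has a balanced coloring $\gamma\leq\alpha$ with $\zeta^\gamma=1$. By genericity, every point is irreducible and has only scalar automorphisms.

The reductive group thus acts freely modulo scalars. It follows that the quasi-Hamiltonian quotient $M_\alpha$ is smooth \cite{BY15}. By Luna's slice theorem, $\fM_\alpha$ is a $\mathbb{G}_m$-gerbe over it. Hence $Y_\alpha\to M_\alpha$ is a principal bundle for the connected group $\Gamma_\alpha/\mathbb{G}_m$.

E-polynomials are multiplicative in smooth fiber bundles with trivial monodromy on cohomology \cite{LMN13}, which gives the first claim. The left side of \eqref{eq: relation} lies in $\operatorname{SL}_n$, so it imposes at most $n^2-1$ conditions. Counting parameters gives the second claim.
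\end{proof}

\section{Satellite operators}\label{section: satellites}

This section defines the operators $S_\beta$ and computes them for Stokes braids.

\subsection{Hecke algebras}

Let $\cH_n$ be the quotient of the braid group algebra over $\Q(v)$ by the relations $(T_j-v)(T_j+v^{-1})=0$. We use the following standard facts \cite{GP00}.
\begin{itemize}
\item $\cH_n$ is split semisimple. Its simple modules $V_\lambda$ have characters $\chi^\lambda$, and each $T_j$ acts on $V_{(n)}$ by $v$. The full twist acts on $V_\lambda$ by $v^{2\kappa(\lambda)}$.
\item The modules $V_\lambda$ and primitive idempotents $e_\lambda$ can be specialized at every real $v>0$. At $v=1$ they become those of the symmetric group.
\item The trace which sends $T_w$ to $0$ for $w\neq1$, and $1$ to $1$, equals $\sum_\lambda\{1\}^nD_\lambda^{-1}\chi^\lambda$.
\end{itemize}
The map $\ch(z)=\sum_\lambda\chi^\lambda(z)s_\lambda$ identifies $\cH_n/[\cH_n,\cH_n]$ with the symmetric functions of degree $n$.

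Given a colored braid and elements $z_c\in\cH_{\gamma_c}$, insert each $z_c$ into the cable of one strand of $c$, and apply $\ch$. An inserted element can slide all the way around its component, so the result is a trace in each $z_c$. It therefore depends only on the $\ch(z_c)$, and defines the \textbf{satellite operator}:
\[
S_\beta\Big(\bigotimes_c\ch(z_c)\Big)=\ch\Big(\beta^\gamma\cdot\bigotimes_cz_c\Big).
\]
By construction, $S_\beta$ is unchanged by conjugating $\beta$. Inserting further braids into the components of $\beta$ corresponds to composing satellite operators. To evaluate on Schur functions $s_{\nu_c}$, we may insert the idempotent $e_{\nu_c}$ on one strand of $c$ or on all of them.

\subsection{Satellite operators of Stokes braids}

Adjoin the fractional powers of $v$. Define linear operators by $\nabla^s s_\lambda=v^{2s\kappa(\lambda)}s_\lambda$ for $s\in\Q$. Let $\psi_r$ be the ring map which sends each power sum $p_j$ to $p_{rj}$ and fixes $v$.

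\begin{lemma}\label{lemma: rotation}
Let $s\in\Q_{\geq0}$. Let $\beta$ be the braid obtained by rotating a finite subset of $\C$ through the angle $2\pi s$, where the subset is invariant under this rotation. Then
\[
S_\beta\Big(\bigotimes_cF_c\Big)=\nabla^s\prod_c\psi_{r_c}\big(\nabla^{-r_cs}F_c\big).
\]
\end{lemma}

\begin{proof}
We may take $F_c=s_{\nu_c}$ and $\gamma_c=|\nu_c|$. Let $\epsilon$ be the idempotent with $e_{\nu_c}$ on every strand of each $c$. It commutes with $\beta^\gamma$, and we need the trace of $\beta^\gamma$ on $\epsilon V_\lambda$.

If $e$ is the denominator of $s$, then $\beta^e$ is the $es$-th power of the full twist. The cable of a full twist is the full twist on all strands, times an inverse full twist within the cable of each strand. Thus $(\beta^\gamma)^e$ acts on $\epsilon V_\lambda$ by $v^{2esN}$, where $N=\kappa(\lambda)-\sum_cr_c\kappa(\nu_c)$.

The required trace is therefore $v^{2sN}$ times a sum of roots of unity. This sum is a constant, so it can be computed at $v=1$. There, $\ch$ sends a permutation to the power sum of its cycle type, and inserting a permutation into $c$ multiplies its cycle lengths by $r_c$. So the constant is $\langle s_\lambda,\prod_c\psi_{r_c}s_{\nu_c}\rangle$.
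\end{proof}

Now let $\Theta$ be a finite monodromy-stable set of polynomials in a root of $x$, with a symmetric function $F_c$ attached to each orbit. Write $S_\Theta$ for the value of the satellite operator of its braid on these functions. If $\Theta=\{0\}$, this is just the attached function.

Otherwise, let $x^s$ be the highest power appearing in $\Theta$, and let $e$ be the denominator of $s$. For $b\in\C$, put
\[
\Theta_b=\{f-bx^s \mid f\in\Theta\text{ has $x^s$-coefficient }b\},
\qquad
e_b=\begin{cases}e&\text{if }b\neq0,\\1&\text{if }b=0.\end{cases}
\]
We regard $\Theta_b$ as a monodromy-stable set in the new variable $x^{1/e_b}$. Its orbits inherit the functions $F_c$.

\begin{prop}\label{prop: recursion}
Let $b$ run over the values with $\Theta_b\neq\emptyset$, taken modulo $e$-th roots of unity. Then
\[
S_\Theta=\nabla^s\prod_b\psi_{e_b}\big(\nabla^{-e_bs}S_{\Theta_b}\big).
\]
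\end{prop}

\begin{proof}
For large $|x|$, the points $f(x)$ lie in disjoint discs of radius $o(|x|^s)$ around the points $bx^s$. The centers rotate rigidly through $2\pi s$, and the center $bx^s$ returns to itself after $e_b$ turns of $x$. During those turns, the positions relative to this center trace out the braid of $\Theta_b$.

So the braid of $\Theta$ is obtained by inserting the braids of the $\Theta_b$ into a rotation. Now apply Lemma \ref{lemma: rotation}.
\end{proof}

Each step removes a power of $x$, so the recursion terminates.

\begin{ex}\label{ex: torus}
Suppose there is one pole, whose exponents are the conjugates of $b_jx^{p/r}$. Assume $p$ and $r$ are coprime, the $b_j^r$ are distinct and non-zero, and each orbit has scalar formal monodromy. The braid is a torus braid, and
\[
Z=\sum_\lambda D_\lambda^{\,2g-1}\,v^{2p\kappa(\lambda)/r}\,
\Big\langle s_\lambda,\ \prod_j\psi_r\big(\nabla^{-p}K(X_j)\big)\Big\rangle .
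\]
The torus knots considered in \cite{CDDNP20} are those with $p\equiv-1\pmod r$.
\end{ex}

\subsection{Symmetries}

\begin{lemma}\label{lemma: symmetry}
The series $Z$ is invariant under $v\mapsto-v$ and under $v\mapsto v^{-1}$. Consequently, each $L_\gamma$ is a rational function of $q$ which is invariant under $q\mapsto q^{-1}$.
\end{lemma}

\begin{proof}
Each substitution extends to an automorphism of $\cH_n$ with $T_j\mapsto-T_j$. The first preserves the class of each $V_\lambda$, since the algebra generated by the $vT_j$ is already split over $\Q(v^2)$. The second exchanges $\lambda$ with its transpose $\lambda'$, as one sees at $v=1$.

Both automorphisms multiply $\beta^\gamma$ by $(-1)^{\crs(\gamma)}$. Moreover,
\[
D_\lambda(-v)=(-1)^{|\lambda|}D_\lambda(v),\qquad D_\lambda(v^{-1})=(-1)^{|\lambda|}D_{\lambda'}(v).
\]
Only balanced colorings occur in $Z$. Either substitution multiplies the coefficient of $X^\gamma$ by $(-1)^{\delta(\gamma)}=1$.
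\end{proof}

\section{Braids and finite general linear groups}\label{section: finite}

Throughout this section $q$ is a prime power, $v=\sqrt q$, and $G_n=\GL_n(\F_q)$. Representations are complex.

\subsection{The braiding}

Given representations $\pi_j$ of $G_{a_j}$, their parabolic induction is
\[
\pi_1\circ\dots\circ\pi_m=\C[G_n/U_a]\otimes_{\C[G_a]}(\pi_1\otimes\dots\otimes\pi_m).
\]
The cosets $B_j(y)U_{a'}$ partition $U_aB_j(0)U_{a'}$. There is therefore a well-defined map of representations
\[
R_j(hU_a\otimes w)=v^{-a_ja_{j+1}}\sum_y hB_j(y)U_{a'}\otimes\operatorname{flip}_j(w),
\]
where $\operatorname{flip}_j$ exchanges the $j$th and $(j+1)$st tensor factors.

Up to the scalar, this is the braiding of Joyal and Street \cite{JS95}. The scalar is bimultiplicative, so the $R_j$ still form a braiding. That is, they are natural in the $\pi_j$, satisfy the braid relations, and are compatible with cabling. We compose them from left to right, so that a positive word $\beta$ gives a map $R_\beta$.

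We also need the following parts of the representation theory of $G_n$ \cite{Gre55,HL80}.
\begin{itemize}
\item The irreducible cuspidal representations $\rho$ of $G_d$ correspond to Frobenius orbits of size $d$ in the character group of $\F_{q^d}^\times$. We write $d=d_\rho$. The central character $\omega_\rho$ is the restriction to $\F_q^\times$, and $|G_d|/\dim\rho=v^{d^2}\{d\}$.
\item Maps between products of cuspidal representations are supported on the double cosets of those block permutations which match the factors.
\item Fix a total order on the cuspidals. Every irreducible representation occurs in exactly one ordered product $\rho_1^{\circ m_1}\circ\dots\circ\rho_s^{\circ m_s}$, with $\rho_1<\dots<\rho_s$. The maps $R_w$, for $w$ in the product of the symmetric groups on $m_1,\dots,m_s$ letters, form a basis of the endomorphism algebra of this product.
\end{itemize}

\subsection{Unlinking lemmas}

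The first lemma is from \cite{JS95}. We include the calculation because its sign matters.

\begin{lemma}\label{lemma: quadratic}
Let $\rho$ and $\rho'$ be irreducible cuspidal representations. On $\rho\circ\rho'$, the double crossing satisfies
\[
R^2=\begin{cases}1&\text{if }\rho\not\simeq\rho',\\ 1+\omega_\rho(-1)\{d_\rho\}R&\text{if }\rho=\rho'.\end{cases}
\]
\end{lemma}

\begin{proof}
The map $R^2$ is $q^{-d_\rho d_{\rho'}}$ times a sum over the matrices
\[
B(y)B(z)=\begin{pmatrix}1&y\\0&1\end{pmatrix}\begin{pmatrix}1&0\\z&1\end{pmatrix}.
\]
The double coset of this matrix is determined by the rank of $z$. By cuspidality, only $z=0$ and invertible $z$ contribute. The terms with $z=0$ give the identity.

If $z$ is invertible, then $d_\rho=d_{\rho'}=d$ and
\[
B(y)B(z)=B(y+z^{-1})\begin{pmatrix}z&1\\0&-z^{-1}\end{pmatrix}.
\]
By Schur orthogonality, $\sum_z\rho(z)\otimes\rho'(-z^{-1})$ vanishes when $\rho\not\simeq\rho'$. When $\rho=\rho'$, it equals $\omega_\rho(-1)v^{d^2}\{d\}$ times the flip. These terms then contribute $\omega_\rho(-1)\{d\}R$.
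\end{proof}

Thus the maps $T_j=\omega_\rho(-1)R_j$ on $\rho^{\circ m}$ satisfy the Hecke relations with parameter $v^{d_\rho}$. For an ordered product $\pi$ with multiplicities $m_\rho$, we obtain
\[
\End(\pi)=\bigotimes_\rho\cH_{m_\rho}\big|_{v\mapsto v^{d_\rho}} .
\]
We label the irreducible representations of $G_n$ by partition-valued functions $\bl$ on the cuspidals, with $\sum_\rho d_\rho|\bl(\rho)|=n$. The representation $\chi_{\bl}$ is the one for which $\Hom(\pi,\chi_{\bl})=\bigotimes_\rho V_{\bl(\rho)}$.

\begin{lemma}\label{lemma: degree}
The central character of $\chi_{\bl}$ is $\prod_\rho\omega_\rho^{|\bl(\rho)|}$, and
\[
|G_n|/\chi_{\bl}(1)=v^{n^2}\prod_\rho D_{\bl(\rho)}(v^{d_\rho}).
\]
\end{lemma}

\begin{proof}
The central character is that of $\pi$. For $w\neq1$, the map $R_w$ sends the summand of $\pi$ over each flag into the summands over other flags, so it has trace zero. The formula for the standard trace in Section \ref{section: satellites} now gives
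\[
\chi_{\bl}(1)=\dim\pi\cdot\prod_\rho\{d_\rho\}^{m_\rho}\big/D_{\bl(\rho)}(v^{d_\rho}).
\]
Finally, $|G_n|/\dim\pi=|U_a|\prod_\rho(|G_{d_\rho}|/\dim\rho)^{m_\rho}=v^{n^2}\prod_\rho\{d_\rho\}^{m_\rho}$.
\end{proof}

Any sequence of cuspidals can be sorted by a unique permutation which preserves the order of equal entries. By Lemma \ref{lemma: quadratic}, a reduced word for this permutation gives an isomorphism onto the ordered product. We call it the \textbf{sorting isomorphism}.

\begin{lemma}\label{lemma: unlink}
Under the sorting isomorphisms, a crossing of two different cuspidals becomes the identity. A crossing of the $j$th and $(j+1)$st copies of $\rho$ becomes $\omega_\rho(-1)T_j$ in the factor indexed by $\rho$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the crossing, and let $w$ and $w'$ be the sorting words before and after it.

Suppose the two entries differ. If they are out of order, then $w=\sigma w'$ as positive braids. If they are in order, then $w'=\sigma w$, and the double crossing is the identity by Lemma \ref{lemma: quadratic}. In both cases $R_\sigma R_{w'}=R_w$.

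If the entries are equal, they remain adjacent after sorting. Let $\sigma'$ be their crossing in the sorted sequence. Then $\sigma w$ and $w\sigma'$ are reduced words for the same permutation, so $R_\sigma R_w=R_wR_{\sigma'}$.
\end{proof}

\subsection{The trace of a boundary circle}

Fix one of the braids $\beta=\beta_i$ with a coloring $\alpha$ of rank $n$, and drop the index $i$. Take $\xi_c\in\F_q^\times$. For a series $F(v;X)$ and a cuspidal $\rho$, let $F^{[\rho]}$ be the result of substituting
\[
v\mapsto v^{d_\rho},\qquad X_c\mapsto\omega_\rho(\zeta_c)X_c^{d_\rho}.
\]

\begin{prop}\label{prop: trace}
For every irreducible character $\chi_{\bl}$ of $G_n$,
\[
\frac1{|H||U|}\sum_{y,u}\chi_{\bl}\big(B_\beta(y)tu\big)
=v^{\crs(\alpha)-\sum_c\alpha_c^2}\ [X^\alpha]\prod_\rho W_{\bl(\rho)}^{[\rho]} .
\]
\end{prop}

\begin{proof}
Let $V$ afford $\chi_{\bl}$. Averaging over $u$ projects onto $V^U$, so the left side is $|H|^{-1}$ times the trace of $\sum_yB_\beta(y)t$ on $V^U$. Frobenius reciprocity gives
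\[
V^U=\bigoplus_{\pi_1,\dots,\pi_m}\Hom(\pi_1\circ\dots\circ\pi_m,V)\otimes(\pi_1\otimes\dots\otimes\pi_m),
\]
where each $\pi_j$ runs over the irreducible representations of $G_{a_j}$.

By the definition of the braiding, $\sum_yB_\beta(y)$ acts on the first factor through $v^{\crs(\alpha)}R_\beta$. On the second factor, it permutes the $\pi_j$. A summand can contribute to the trace only if $\pi_j$ is the same representation $\pi_c$ on all strands of each component $c$.

A cyclic permutation of $\pi_c^{\otimes r_c}$ has trace $\dim\pi_c$, and $t$ acts through the central characters $\omega_{\pi_c}$. The left side is therefore
\begin{equation}\label{eq: tracesum}
v^{\crs(\alpha)}\sum_{(\pi_c)}\ \prod_c\frac{\omega_{\pi_c}(\xi_c)\dim\pi_c}{|G_{\alpha_c}|}\cdot
\operatorname{tr}\big(R_\beta\mid\Hom(\pi_1\circ\dots\circ\pi_m,V)\big).
\end{equation}

Let $\pi_c$ have label $\rho\mapsto\nu_c(\rho)$, and put $\gamma_c(\rho)=|\nu_c(\rho)|$. Thus $\sum_\rho d_\rho\gamma(\rho)=\alpha$. The representation $\pi_c$ is cut out of an ordered product of cuspidals by the idempotent $\bigotimes_\rho e_{\nu_c(\rho)}$. By naturality, we may compute the last trace on the corresponding cable of $\beta$, with these idempotents inserted.

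Apply Lemma \ref{lemma: unlink} to this cable and to the idempotents. In the factor indexed by $\rho$, what remains is $\omega_\rho(-1)^{\crs(\gamma(\rho))}\beta^{\gamma(\rho)}$ with the $e_{\nu_c(\rho)}$ inserted. The trace is therefore
\[
\prod_\rho\omega_\rho(-1)^{\crs(\gamma(\rho))}\,
\Big\langle s_{\bl(\rho)},\ S_\beta\Big(\bigotimes_cs_{\nu_c(\rho)}\Big)\Big\rangle\Big|_{v\mapsto v^{d_\rho}} .
\]
This also holds when the cuspidal supports do not match, since both expressions are then zero.

By \eqref{eq: parity}, the signs combine with the central characters in \eqref{eq: tracesum} to give $\prod_{\rho,c}\omega_\rho(\zeta_c)^{\gamma_c(\rho)}$. By Lemma \ref{lemma: degree},
\[
\dim\pi_c/|G_{\alpha_c}|=v^{-\alpha_c^2}\prod_\rho D_{\nu_c(\rho)}(v^{d_\rho})^{-1}.
\]
After these substitutions, \eqref{eq: tracesum} is the expansion of the right side.
\end{proof}

\section{E-polynomials}

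We now combine the contributions of the boundary circles.

\subsection{Arbitrary eigenvalues}

\begin{thm}\label{thm: stack}
For any positive braids $\beta_1,\dots,\beta_k$ and any eigenvalues $\xi_c\in\C^\times$,
\begin{equation}\label{eq: stack}
\sum_{\alpha\text{ balanced}}q^{-\delta(\alpha)/2}E(\fM_\alpha)X^\alpha
=\Exp\Big((q-1)\sum_{\gamma\neq0,\ \zeta^\gamma=1}L_\gamma X^\gamma\Big).
\end{equation}
\end{thm}

\begin{proof}
We first prove the identity over $\F_q$, with $|Y_\alpha(\F_q)|/|\Gamma_\alpha(\F_q)|$ in place of $E(\fM_\alpha)$. Frobenius's formula for the number of solutions of \eqref{eq: relation} (see \cite{HLR11}) gives
\[
\frac{|Y_\alpha(\F_q)|}{|\Gamma_\alpha(\F_q)|}
=\sum_\chi\Big(\frac{|G_n|}{\chi(1)}\Big)^{2g-2+k}\prod_{i=1}^k\frac1{|H_i||U_i|}\sum_{y,u}\chi\big(B_{\beta_i}(y)t_iu\big).
\]
A character $\chi$ amounts to a choice of one partition for each cuspidal. By Lemma \ref{lemma: degree} and Proposition \ref{prop: trace}, the sum equals $v^{\delta(\alpha)}[X^\alpha]\prod_\rho Z^{[\rho]}$. So the left side of \eqref{eq: stack} is $\prod_\rho Z^{[\rho]}$.

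Let $\eta\in\F_q^\times$ and $d=ef$. The characters of $\F_{q^d}^\times$ whose Frobenius period divides $e$ are those which factor through the norm to $\F_{q^e}^\times$. This norm sends $\eta$ to $\eta^f$. M\"obius inversion gives
\[
\sum_{d_\rho=d}\omega_\rho(\eta)=\frac1d\sum_{\substack{ef=d\\ \eta^f=1}}\mu(f)(q^e-1).
\]
Write $\log Z=\sum_\gamma\ell_\gamma(v)X^\gamma$, and apply this with $\eta=\zeta^\gamma$:
\begin{align*}
\sum_\rho\log Z^{[\rho]}
&=\sum_{e\geq1}\frac{q^e-1}{e}\sum_{\substack{f\geq1,\ \gamma\\ \zeta^{f\gamma}=1}}\frac{\mu(f)}{f}\,\ell_\gamma(v^{ef})X^{ef\gamma}\\
&=\sum_{e\geq1}\frac{q^e-1}{e}\sum_{\zeta^\gamma=1}L_\gamma(v^e)X^{e\gamma}.
\end{align*}
This is the logarithm of the right side of \eqref{eq: stack}.

Now take complex eigenvalues and fix $\alpha$. Let $A\subset\C$ be the ring generated by the $\xi_c^{\pm1}$ and the inverses of the non-zero numbers $\zeta^\gamma-1$ with $\gamma\leq\alpha$. Then $A$ is finitely generated and $Y_\alpha$ is defined over it. Every homomorphism $A\to\F_q$ preserves the set $\{\gamma\leq\alpha\mid\zeta^\gamma=1\}$.

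By Lemma \ref{lemma: symmetry}, the numbers $|Y_\alpha(\F_q)|$ are thus the values of a single element of $\Q(q)$. This rational function takes integer values at infinitely many integers, so it is a polynomial.

Katz's theorem \cite[Appendix]{HR08} states that a polynomial which counts the points for every homomorphism $A\to\F_q$ is the E-polynomial of the complex variety. Applying it to $Y_\alpha$ and $\Gamma_\alpha$ completes the proof.
\end{proof}

\subsection{Generic eigenvalues}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The coefficient $L_\gamma$ vanishes unless $\gamma$ is balanced. By genericity, only $\gamma=\alpha$ contributes to the coefficient of $X^\alpha$ in \eqref{eq: stack}. Hence $E(\fM_\alpha)=(q-1)q^{\delta(\alpha)/2}L_\alpha$, and Lemma \ref{lemma: gerbe} gives the formula.
\end{proof}

\begin{coro}\label{coro: duality}
For generic eigenvalues, the polynomial $E(q)=E(M_\alpha)$ does not depend on the eigenvalues, and
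\[
E(q)=q^{\delta(\alpha)+2}E(q^{-1}).
\]
Moreover, $M_\alpha$ is non-empty if and only if $L_\alpha\neq0$.
\end{coro}

\begin{proof}
Combine Theorem \ref{thm: main} with Lemma \ref{lemma: symmetry}. A non-empty variety has non-zero E-polynomial.
\end{proof}

In positive genus we can identify the leading term. We use a consequence of Gluck's estimate \cite{Glu95}: for fixed $n$, the ratios $|\chi(h)|/\chi(1)$ tend to $0$ as $q\to\infty$, uniformly over the non-linear irreducible characters $\chi$ and the non-central elements $h$ of $G_n$.

\begin{thm}\label{thm: connected}
If $g\geq1$ and the eigenvalues are generic, then $M_\alpha$ is non-empty and irreducible.
\end{thm}

\begin{proof}
The degree of $E(M_\alpha)$ is the dimension of $M_\alpha$, and its leading coefficient counts the components of that dimension. By Lemma \ref{lemma: gerbe} and Theorem \ref{thm: main}, it suffices to show that $L_\alpha\sim v^{\delta(\alpha)}$ as $v\to\infty$.

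Call a coloring \emph{scalar} if it is non-zero on only one strand of each braid. Suppose $g=1$ and $\alpha$ is scalar. Setting the other variables to zero turns $Z$ into $\sum_\lambda(\prod_cX_c)^{|\lambda|}$. Then $L_\alpha=1$ and $\delta(\alpha)=0$, as required. We exclude this case from now on, so that $\delta(\alpha)>0$.

Let $\gamma$ be balanced of rank $n$, and let $Z_\gamma$ be the coefficient of $X^\gamma$ in $Z$. Since $D_{(n)}\sim v^{n^2}$, the contribution of $\lambda=(n)$ to $Z_\gamma$ is
\[
D_{(n)}^{\,2g-2+k}\,v^{\sum_i\crs_i(\gamma)}\Big/\prod_cD_{(\gamma_c)}\ \sim\ v^{\delta(\gamma)} .
\]
Let $\chi_\lambda$ be the character whose label is $\lambda$ at the trivial representation of $G_1$ and empty elsewhere. Apply Lemma \ref{lemma: degree} and Proposition \ref{prop: trace} with all $\xi_c=1$. They show that the contribution of $\lambda$, divided by that of $(n)$, is
\[
\chi_\lambda(1)^{2-2g}\prod_{i=1}^k\Big(\text{the average over $y,u$ of }\chi_\lambda\big(B_{\beta_i}(y)u\big)/\chi_\lambda(1)\Big).
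\]
This has absolute value at most $1$, so $Z_\gamma=O(v^{\delta(\gamma)})$.

Now take $\gamma=\alpha$ and $\lambda\neq(n)$. If $g\geq2$, the ratio tends to $0$ because $\chi_\lambda(1)\to\infty$. If $g=1$, then some $U_i$ is non-trivial. For each $y$, at most one $u\in U_i$ makes $B_{\beta_i}(y)u$ central, so the ratio tends to $0$ by Gluck's estimate. In either case $Z_\alpha\sim v^{\delta(\alpha)}$.

It remains to bound the other terms of $\Log Z$. For non-zero balanced colorings $\gamma,\gamma'$ of ranks $n,n'$,
\[
\delta(\gamma+\gamma')-\delta(\gamma)-\delta(\gamma')\ \geq\ 2(2g-2)nn'+2\sum_{i=1}^k\Big(nn'-\sum_{c\text{ in }\beta_i}\gamma_c\gamma'_c\Big)\ \geq\ 0 .
\]
The left side can vanish only if $g=1$ and both colorings are scalar on the same strands. Hence $\sum_j\delta(\gamma^j)<\delta(\alpha)$ for every decomposition $\alpha=\sum_j\gamma^j$ into at least two non-zero balanced colorings.

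It follows that the coefficient $\ell_\alpha$ of $\log Z$ is asymptotic to $v^{\delta(\alpha)}$. The same inequality gives $\ell_\gamma=O(v^{\delta(\gamma)})$ for all $\gamma$. For $d>1$, the term $\ell_{\alpha/d}(v^d)$ is therefore $O(v^{\delta(\alpha)/d})$, and so $L_\alpha\sim v^{\delta(\alpha)}$.
\end{proof}

\subsection{Examples}

In each example the surface is the sphere with one pole. We write $C_j=v^j+v^{-j}$.

\begin{ex}
Take the exponents $\pm x^{p/2}$ with $p\geq3$ odd, so that $\delta(\alpha)=(p-5)\alpha^2$. We have
\[
\psi_2s_1=s_2-s_{11},\qquad \psi_2s_2=s_4-s_{31}+s_{22},\qquad \psi_2s_{11}=s_{22}-s_{211}+s_{1111}.
\]
Example \ref{ex: torus} then gives
\[
Z_1=\frac{\{p-1\}}{\{1\}^2\{2\}},\qquad
Z_2=\frac{C_{4p-7}+C_{2p+3}+C_{2p-1}-C_5-C_3-C_1}{\{1\}^2\{2\}^2\{3\}\{4\}} .
\]
The table in Example \ref{ex: intro} follows from $L_1=Z_1$ and $L_2=Z_2-\tfrac12Z_1(v)^2-\tfrac12Z_1(v^2)$.
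\end{ex}

\begin{ex}
Take the four conjugates of $x^{3/2}+x^{5/4}$, each with multiplicity one. The braid has $17$ crossings, so $\delta=0$. Two steps of Proposition \ref{prop: recursion} give
\[
S_\beta(s_1)=\nabla^{3/2}\psi_2\big(v^{-1}s_2-v\,s_{11}\big),
\qquad
L_1=\frac{\{11\}-\{5\}-2\{3\}}{\{1\}^2\{2\}\{3\}\{4\}}=\frac{C_2}{\{1\}^2}.
\]
This rank $4$ variety has E-polynomial $q^2+1$, the same as the first Painlev\'e surface.
\end{ex}

\begin{ex}
Take the exponents $\pm x^3$ and $\alpha=(1,1)$. For generic eigenvalues, $E(M_\alpha)=q^2+q+1$. For $\xi=(1,1)$, the two rank one colorings also contribute to \eqref{eq: stack}, and
\[
E(\fM_\alpha)=\frac{q^2+q+1}{q-1}+\frac{q^2}{(q-1)^2}=\frac{q^3+q^2-1}{(q-1)^2}.
\]
The numerator agrees with the number of tame friezes of width three over $\F_q$, found by other means in \cite{MG21}.
\end{ex}

\begin{thebibliography}{CDDNP20}

\bibitem[Boa14]{Boa14} P.~Boalch, \emph{Geometry and braiding of Stokes data; fission and wild character varieties}, Ann. of Math. \textbf{179} (2014).

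\bibitem[Boa21]{Boa21} P.~Boalch, \emph{Topology of the Stokes phenomenon}, Proc. Sympos. Pure Math. \textbf{103.1} (2021).

\bibitem[BY15]{BY15} P.~Boalch and D.~Yamakawa, \emph{Twisted wild character varieties}, arXiv:1512.08091.

\bibitem[CDDNP20]{CDDNP20} W.-y.~Chuang, D.-E.~Diaconescu, R.~Donagi, S.~Nawata and T.~Pantev, \emph{Twisted spectral correspondence and torus knots}, J. Knot Theory Ramifications \textbf{29} (2020).

\bibitem[DDP18]{DDP18} D.-E.~Diaconescu, R.~Donagi and T.~Pantev, \emph{BPS states, torus links and wild character varieties}, Comm. Math. Phys. \textbf{359} (2018).

\bibitem[GP00]{GP00} M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem[Glu95]{Glu95} D.~Gluck, \emph{Sharper character value estimates for groups of Lie type}, J. Algebra \textbf{174} (1995).

\bibitem[Gre55]{Gre55} J.~A.~Green, \emph{The characters of the finite general linear groups}, Trans. Amer. Math. Soc. \textbf{80} (1955).

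\bibitem[HLR11]{HLR11} T.~Hausel, E.~Letellier and F.~Rodriguez-Villegas, \emph{Arithmetic harmonic analysis on character and quiver varieties}, Duke Math. J. \textbf{160} (2011).

\bibitem[HMW19]{HMW19} T.~Hausel, M.~Mereb and M.~L.~Wong, \emph{Arithmetic and representation theory of wild character varieties}, J. Eur. Math. Soc. \textbf{21} (2019).

\bibitem[HR08]{HR08} T.~Hausel and F.~Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character varieties}, with an appendix by N.~M.~Katz, Invent. Math. \textbf{174} (2008).

\bibitem[HL80]{HL80} R.~B.~Howlett and G.~I.~Lehrer, \emph{Induced cuspidal representations and generalised Hecke rings}, Invent. Math. \textbf{58} (1980).

\bibitem[JP16]{JP16} N.~Jacon and L.~Poulain d'Andecy, \emph{An isomorphism theorem for Yokonuma--Hecke algebras and applications to link invariants}, Math. Z. \textbf{283} (2016).

\bibitem[JS95]{JS95} A.~Joyal and R.~Street, \emph{The category of representations of the general linear groups over a finite field}, J. Algebra \textbf{176} (1995).

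\bibitem[LMN13]{LMN13} M.~Logares, V.~Mu\~noz and P.~E.~Newstead, \emph{Hodge polynomials of $\mathrm{SL}(2,\C)$-character varieties for curves of small genus}, Rev. Mat. Complut. \textbf{26} (2013).

\bibitem[Mel19]{Mel19} A.~Mellit, \emph{Cell decompositions of character varieties}, arXiv:1905.10685.

\bibitem[MG21]{MG21} S.~Morier-Genoud, \emph{Counting Coxeter's friezes over a finite field via moduli spaces}, Algebr. Comb. \textbf{4} (2021).

\bibitem[RJ93]{RJ93} M.~Rosso and V.~Jones, \emph{On the invariants of torus knots derived from quantum groups}, J. Knot Theory Ramifications \textbf{2} (1993).

\bibitem[Sco23]{Sco23} T.~Scognamiglio, \emph{On the cohomology of character stacks for punctured Riemann surfaces}, arXiv preprint (2023).

\bibitem[STWZ19]{STWZ19} V.~Shende, D.~Treumann, H.~Williams and E.~Zaslow, \emph{Cluster varieties from Legendrian knots}, Duke Math. J. \textbf{168} (2019).

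\bibitem[STZ17]{STZ17} V.~Shende, D.~Treumann and E.~Zaslow, \emph{Legendrian knots and constructible sheaves}, Invent. Math. \textbf{207} (2017).

\end{thebibliography}

\end{document}
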